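# Dynamical Observability of Networks: From Node Dynamics to Strongest Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

The observability of a dynamical network depends on its topology, on the coupling variable and on the node dynamics. Aguirre, Portes and Letellier showed this with a three-node example and left open the problem of quantifying observability in larger networks. In this paper the three ingredients are separated for analytic nodes coupled through one scalar signal. An observable node either remains observable from that signal after every linear filter, or it does not. In the first case, in every weakly coupled network and at most states, *all* singular values of the observability matrix are comparable to the strengths of the strongest paths from the nodes to the sensors. In the second case some star is unobservable for every choice of weights. The first case includes Rössler, Lorenz and FitzHugh–Nagumo nodes, for which, with suitable variables, the coupling need not be weak. For bounded-degree networks a version is proved whose constants do not depend on the number of nodes.

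## 1 Introduction

Observability is classically decided by the rank of a matrix (Hermann and Krener, 1977). To measure how far this matrix is from losing rank, Friedland (1975) introduced a coefficient $\delta$, later adapted to nonlinear systems by Letellier et al. (1998). Aguirre et al. (2018) call the first kind of assessment *structural* and the second *dynamical*. Using three linear nodes, they showed that the adjacency matrix alone can be misleading. They concluded that it can be trusted only when nodes are coupled and measured through their best variable, and they regarded the dynamical observability of large networks as unsolved.

The structural question has received much attention. For linear nodes there are the graph conditions of Lin (1974) and their extension to identical single-input, single-output subsystems (Commault and Kibangou, 2020). For nonlinear networks, paths to the sensors suffice when the vector field is generic among those compatible with the graph (Joly, 2012; Angulo et al., 2020). Such results do not decide the case of a given oscillator repeated at every node. Sendiña-Nadal and Letellier (2019, 2022) treated given oscillators under the stronger requirement of full observability, and found that about half of the nodes of a $y$-coupled Rössler network must be measured.

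Less is known about the dynamical question. For nonlinear networks, Whalen et al. (2015) computed coefficients for three-node motifs, and Guan et al. (2018) found numerically that a related condition number grows with the distance from the sensors. For linear networks, control energy has been related to distance (Klickstein and Sorrentino, 2020), and the smallest eigenvalue of the Gramian has been bounded from above in terms of the number of inputs (Pasqualetti et al., 2014) and of a shortest-path metric (Duan et al., 2022). The last result is the closest to the present one. Upper bounds identify bad placements, but they cannot certify good ones.

The aim of this paper is to obtain matching upper and lower bounds for the whole singular spectrum, and to determine exactly for which node dynamics they hold. In particular, it will be shown that

$$\delta\asymp\min_j m_j^2,$$

where $m_j$ is the largest product of link weights along a path from node $j$ to a sensor. The constants are uniform over topologies, sensor sets and weights, including equal and negative weights.

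### 1.1 Terminology and organization

Let $U\subset\mathbb R^n$ be open and connected. The networks considered are

$$\dot x_i=f(x_i)+\sum_{k=1}^{r}\mu_{ik}e_k(x_i)+g(x_i)\sum_{j\ne i}w_{ij}\psi(x_j),\qquad i=1,\dots,N, \tag{1}$$

with measurements $s_i=h(x_i)$ at the nodes of a nonempty *sensor set* $S$. The vector fields $f$, $e_k$ and $g\not\equiv0$, the scalar *coupling variable* $\psi$, and the scalar or vector function $h$ are real analytic on $U$. A weight $w_{ij}\ne0$ is a link from $j$ to $i$. The numbers $\mu_{ik}$ describe parameter mismatch. They also cover diffusive coupling, for which $e_1=\psi g$ and $\mu_{i1}=-\sum_jw_{ij}$.

A property is *generic* if it holds outside the zero set of a nonzero analytic function. A matrix with analytic entries, even one with countably many rows, attains its maximal rank generically.

Section 2 introduces the condition on the node, and Section 3 the relevant graph quantities. The main results are in Section 4 and are summarized in Section 5.

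## 2 Observability of the Node Dynamics

### 2.1 Rank and conditioning

The observability matrix $\mathcal O(x)$ of (1) is the Jacobian of $(s_i,\dot s_i,\dots,s_i^{(K-1)})_{i\in S}$ with respect to the state. Its singular values are $\sigma_1\ge\dots\ge\sigma_{nN}$, and Friedland's coefficient is

$$\delta(x)=\sigma_{nN}^2/\sigma_1^2 .$$

A network, or a single pair $[f,h]$, is called *observable* if, for some $K$, its observability matrix has full column rank generically. The following standard fact shows that $K=nN$ is enough.

**Lemma 2.1.** *Let $F$ be an analytic vector field on a connected open subset of $\mathbb R^d$. Along its trajectories consider $\dot\xi=J(x(t))\xi$, $\xi\in\mathbb R^d$, with output $H_0(x(t))\xi$, where $J$ and $H_0$ are analytic. If the output determines $\xi(0)$ for one $x(0)$, then for generic $x(0)$ its derivatives of orders $0,\dots,d-1$ at $t=0$ do so.*

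*Proof.* The $k$th derivative is $H_k\xi(0)$, where $H_{k+1}=\mathcal L_FH_k+H_kJ$ and $\mathcal L_F$ is the Lie derivative applied to each entry. Consider the span of the rows of $H_0,\dots,H_k$ over the field of fractions of analytic functions. By the Leibniz rule, once this span fails to grow it never grows again. It eventually has dimension $d$, hence it does so at $k=d-1$. ∎

### 2.2 Observability through a filter

**Definition.** The pair $[f,\psi]$ is *filter observable* if $[f,p(\mathcal L_f)\psi]$ is observable for every nonzero real polynomial $p$.

In words, the node can still be observed after the operator $p(d/dt)$ has been applied to its coupling signal.

Let $\mathcal G$ be the space of real analytic germs at $t=0$. Let $x(t)$ solve $\dot x=f(x)$ with $x(0)=x$, and let $\Phi_x(t)$ be the fundamental matrix of its variational equation, with $\Phi_x(0)=I$. Define $\Gamma_x:\mathbb R^n\to\mathcal G$ by

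$$(\Gamma_x\xi)(t)=d\psi(x(t))\,\Phi_x(t)\,\xi .$$

The $k$th derivative of this germ at $0$ is $d(\mathcal L_f^k\psi)(x)\xi$. By Lemma 2.1, the pair $[f,p(\mathcal L_f)\psi]$ is therefore unobservable exactly when

$$\text{for every }x\text{ there is }\xi\neq0\text{ with }p(d/dt)\,\Gamma_x\xi=0. \tag{2}$$

The next lemma shows that a node which passes all linear filters can be distinguished from *any* finite-dimensional family of signals.

**Lemma 2.2.** *If $[f,\psi]$ is filter observable, then for every finite-dimensional subspace $E\subset\mathcal G$ one has $\Gamma_x^{-1}(E)=\{0\}$ for generic $x$.*

*Proof.* Put $k(E)=\min_x\dim\Gamma_x^{-1}(E)$. Membership in $E$ is a countable system of linear equations, each involving finitely many Taylor coefficients. Hence $\Gamma_x^{-1}(E)$ is the null space of an analytic matrix, and the minimum is attained generically.

Let $k^*\le n$ be the largest value of $k(E)$ over finite-dimensional $E$, and suppose that $k^*\ge1$. Choose $E$ of least dimension with $k(E)=k^*$.

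For small $|\tau|$, let $E_\tau=\{\phi(\cdot+\tau):\phi\in E\}$. For $x$ in a nonempty open set,

$$\Gamma_x\xi\in E\iff\Gamma_{x(\tau)}\Phi_x(\tau)\xi\in E_\tau .$$

The flow is a local diffeomorphism, so $k(E_\tau)=k^*$. By maximality, $k(E+E_\tau)=k^*$ as well.

Thus, for generic $x$, the spaces $\Gamma_x^{-1}(E)$ and $\Gamma_x^{-1}(E_\tau)$ have dimension $k^*$ and lie in $\Gamma_x^{-1}(E+E_\tau)$, which also has dimension $k^*$. They coincide, so $k(E\cap E_\tau)=k^*$. Minimality of $E$ now gives $E_\tau=E$.

Differentiating in $\tau$ shows that $d/dt$ maps $E$ into itself. Hence $p(d/dt)E=0$ for some polynomial $p\neq0$. Since $k(E)\ge1$, statement (2) holds, which is a contradiction. ∎

**Remark 2.1.** By the Cayley–Hamilton theorem, linear pairs are never filter observable. Chaos does not guarantee the property either. Append $\dot u=-u+y$ to the Rössler system and take $\psi=u$. This pair is observable, but $(\mathcal L_f+1)u=y$ does not reveal $u$.

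### 2.3 Checking the condition

For polynomial nodes all filters can be dealt with at once by keeping only the dominant terms, a device familiar from integrability theory (Yoshida, 1983).

Assign degrees $\alpha_1,\dots,\alpha_n>0$ to the variables, and give a monomial $x^\beta$ in the $l$th equation the degree $\alpha\cdot\beta-\alpha_l$. Assume that the largest degree $\gamma$ in $f$ is positive, and let $f_0$ collect the terms of degree $\gamma$. The substitution

$$x=\operatorname{diag}(\lambda^{\alpha_1},\dots,\lambda^{\alpha_n})X,\qquad t=\lambda^{-\gamma}t' \tag{3}$$

multiplies each term of degree $d$ by $\lambda^{d-\gamma}$. It turns $f$ into a field $f_\lambda$ that tends to $f_0$ as $\lambda\to\infty$.

Call a state variable *regular* if, along some solution of $\dot x=f_0(x)$, the only variational solution whose component in that variable is a polynomial in $t$ is the zero solution.

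**Lemma 2.3.** *If $\psi$ is a regular variable, then $[f,\psi]$ and $[f_0,\psi]$ are filter observable.*

*Proof.* Suppose that $[f,p(\mathcal L_f)\psi]$ is unobservable, with $p$ monic of degree $q$. By (3), so is $[f_\lambda,p_\lambda(\mathcal L_{f_\lambda})\psi]$, where $p_\lambda(s)=\lambda^{-\gamma q}p(\lambda^\gamma s)\to s^q$. The determinant of its $n\times n$ observability matrix vanishes identically for each $\lambda$, and hence also in the limit. So $[f_0,\mathcal L_{f_0}^q\psi]$ is unobservable, and (2) contradicts regularity. The same argument applies with $f_0$ in place of $f$. ∎

**Example 2.1.** Consider the Rössler system

$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c).$$

The degrees $(1,2,2)$ give $f_0=(-y-z,\,0,\,xz)$. Along its solution $(2\tan t,\,0,\,-2/\cos^2t)$ the variational equations are

$$\dot\xi_1=-\xi_2-\xi_3,\qquad \dot\xi_2=0,\qquad \dot\xi_3\cos^2t=-2\xi_1+2\xi_3\sin t\cos t .$$

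If one of $\xi_1,\xi_3$ is a polynomial, so is the other. The last identity then extends to all $t$, so $\xi_1$ vanishes at every zero of $\cos t$. Hence $\xi_1=0$. Then $\xi_3=-\xi_2$ is constant, and the last identity makes it zero.

Thus $x$ and $z$ are regular. Since $p(\mathcal L_f)x=(\mathcal L_f-a)p(\mathcal L_f)y$, filter observability passes from $x$ to $y$. The Rössler system is therefore filter observable from all three variables, for all parameter values. △

**Example 2.2.** For the Lorenz system

$$\dot x=a(y-x),\qquad \dot y=cx-y-xz,\qquad \dot z=xy-bz,\qquad a\ne0,$$

the degrees $(1,2,2)$ give $f_0=(ay,-xz,xy)$. Take a nonzero solution of $\ddot x=-x^3/2$, with $y=\dot x/a$ and $z=x^2/2a$. The function $x(t)$ is periodic and has infinitely many zeros. The variational equations reduce to

$$\xi_2=\dot\xi_1/a,\qquad \xi_3=x\xi_1/a+k,\qquad \ddot\xi_1=-x\left(\tfrac32x\xi_1+ak\right),$$

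with $k$ constant.

If $\xi_1$ or $\xi_2$ is a polynomial, then $\ddot\xi_1$ is a polynomial with infinitely many zeros. So $\frac32x\xi_1+ak=0$, which gives $k=0$ and $\xi_1=0$. If $\xi_3$ is a polynomial, then $\xi_3-k$ has infinitely many zeros, so again $\xi_1=0$ and $k=0$. All three variables are regular. △

**Example 2.3.** For the FitzHugh–Nagumo system $\dot x=x-x^3/3-y+I$, $\dot y=a+bx-cy$, the degrees $(1,3)$ give $f_0=(-x^3/3-y,\,0)$. The solution starting at $(0,1/3)$ has $x(t)$ decreasing to $-1$, and $\dot\xi_1=-x^2\xi_1-\xi_2$ with $\xi_2$ constant. If $\xi_1$ were a nonzero polynomial, $x^2=-(\dot\xi_1+\xi_2)/\xi_1$ would be constant or would tend to zero. Neither is the case, and $\xi_1=0$ forces $\xi_2=0$. Hence $x$ is regular. △

## 3 Graphical Assessment of Observability

### 3.1 Strongest paths

The *strength* of a directed path is the product of $\min(1,|w_{ij}|)$ over its links. Let $m_j$ be the largest strength of a path from $j$ to $S$. Set $m_j=1$ for $j\in S$, and $m_j=0$ if there is no such path. Write

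$$M=\operatorname{diag}(m_1I_n,\dots,m_NI_n).$$

Nodes with $m_j=0$ do not affect the measurements, so their columns in both $\mathcal O$ and $M$ are zero. They will be deleted without further mention.

The variational equation of (1) has the form

$$\dot\xi_i=J_i(x;W,\mu)\,\xi_i+g(x_i)\sum_jw_{ij}\,d\psi(x_j)\,\xi_j,$$

where $J_i$ is polynomial in $W=[w_{ij}]$ and $\mu$, and $J_i(x;0,0)=Df(x_i)$. Now rescale by the path strengths, as is customary in min-plus perturbation theory (Akian et al., 2004). With $\zeta_i=m_i\xi_i$,

$$\dot\zeta_i=J_i(x;W,\mu)\,\zeta_i+g(x_i)\sum_jv_{ij}\,d\psi(x_j)\,\zeta_j,\qquad v_{ij}=\frac{m_iw_{ij}}{m_j}. \tag{4}$$

Because $m_i=1$ at the sensors, the outputs are $dh(x_i)\zeta_i$, $i\in S$.

Regard $V=[v_{ij}]$ as an independent parameter, and let $\mathcal A(x;W,\mu,V)$ be the matrix that maps $\zeta(0)$ to the derivatives of orders $0,\dots,K-1$ of these outputs. It is analytic in $x$ and polynomial in $(W,\mu,V)$. For the $V$ given in (4),

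$$\mathcal O(x)=\mathcal A(x;W,\mu,V)\,M. \tag{5}$$

Suppose that all $|w_{ij}|\le1$. Then $m_j\ge|w_{ij}|m_i$, with equality for the first link of a strongest path. Hence

$$|v_{ij}|\le1\ \text{ for all }i,j,\qquad \max_i|v_{ij}|=1\ \text{ for }j\notin S. \tag{6}$$

### 3.2 Cascades

Call $V$ a *cascade* if its graph has no cycles, no link leaves a sensor, and at least one link leaves every other node. Cascades will appear as the weak-coupling limits of (4).

Signals travel through a cascade by means of Volterra operators on $\mathcal G$,

$$(T\phi)(t)=\int_0^tk(t,\tau)\phi(\tau)\,d\tau,$$

whose kernel $k$ is analytic near $(0,0)$. Sums and products of such operators have the same form.

**Lemma 3.1.** *If $k\ne0$, the null space of $T$ is finite-dimensional. Consequently, a product of operators with nonzero kernels is nonzero.*

*Proof.* Let $\sum_{i=0}^da_it^{d-i}\tau^i$ be the lowest nonzero homogeneous part of $k$. If $\phi=t^l+\cdots$, then

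$$T\phi=\chi(l)\,t^{l+d+1}+\cdots,\qquad \chi(l)=\sum_{i=0}^d\frac{a_i}{l+i+1}.$$

The rational function $\chi$ is nonzero and has at most $d$ zeros. So at most $d$ orders of vanishing occur among the nonzero elements of the null space, whose dimension is therefore at most $d$. A product of such operators also has a finite-dimensional null space, whereas $\mathcal G$ is infinite-dimensional. ∎

**Proposition 3.2.** *Let $[f,h]$ be observable, let $[f,\psi]$ be filter observable, and let $K\ge nN$. For every cascade $V$, the matrix $\mathcal A(x;0,0,V)$ has full column rank for generic $x$.*

*Proof.* By Lemma 2.1 it suffices to find one $x$ for which the outputs of (4) determine $\zeta(0)$. Since $W=0$ and $\mu=0$, each $x_i(t)$ is a trajectory of the isolated node.

*Step 1: response of one node.* Let $P_x$ be the Volterra operator with kernel

$$d\psi(x(t))\,\Phi_x(t)\,\Phi_x(\tau)^{-1}g(x(\tau)).$$

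At $\tau=0$ this kernel is $\Gamma_xg(x)$. If it did not depend on $x$, then $\Gamma_xg(x)$ would be a fixed germ $\phi$. This would give $g(x)\in\Gamma_x^{-1}(\mathbb R\phi)$ for all $x$, contradicting Lemma 2.2 because $g\not\equiv0$. Hence there are $x',x''$ with $P_{x'}\ne P_{x''}$.

Next choose $x^*$ at which $g\ne0$ and the observability matrix of $[f,h]$ has full rank. Then $dh(x^*(t))\Phi_{x^*}(t)g(x^*)\not\equiv0$. Fix a scalar component of $h$ for which this holds, and define $Q_x$ like $P_x$, with that component in place of $\psi$. Then $Q_{x^*}\ne0$.

*Step 2: paths do not cancel.* Number the nodes so that the sensors come first and every link goes from a higher to a lower index. Fix $j\notin S$ and a sensor $i$ that can be reached from $j$.

If $\zeta(0)$ is supported on node $j$, the chosen output component at $i$ is $T\,\Gamma_{x_j}\zeta_j(0)$, where

$$T=\sum_{\pi}v_\pi\,Q_{x_i}P_{x_{l_1}}\cdots P_{x_{l_q}} .$$

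The sum runs over the paths $\pi:j\to l_q\to\dots\to l_1\to i$, and $v_\pi\neq0$ is the product of the entries of $V$ along $\pi$. The operator $T$ depends only on $x_1,\dots,x_{j-1}$.

Let $\pi$ be a longest such path, with $q$ interior nodes, and set $x_i=x^*$. For each interior node of $\pi$ in turn, take the difference between the values of $T$ with that node at $x'$ and at $x''$. A path that misses one of these nodes contributes zero. A path that contains all of them is $\pi$ itself, by maximality and by the ordering of the nodes. The result is

$$v_\pi\,Q_{x^*}(P_{x'}-P_{x''})^q,$$

which is nonzero by Lemma 3.1. Thus $T\ne0$ for some choice of states. The Taylor coefficients of its kernel are analytic in the states, so $T\neq0$ for generic $(x_1,\dots,x_{j-1})$.

*Step 3: induction.* We show that, for generic $(x_1,\dots,x_j)$, the outputs determine $\zeta(0)$ among initial conditions supported on nodes $1,\dots,j$. At each stage it is enough to find one such point. For $j=|S|$ the claim holds because no link leaves a sensor and $[f,h]$ is observable.

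Let $j>|S|$. Choose $(x_1,\dots,x_{j-1})$ for which the claim holds at stage $j-1$ and $T\ne0$. Let $Y\subset\mathcal G$ be the finite-dimensional space of signals produced, in the chosen component at sensor $i$, by initial conditions supported on $1,\dots,j-1$. It does not depend on $x_j$.

By Lemma 3.1, $E=T^{-1}(Y)$ is finite-dimensional. By Lemma 2.2, we can choose $x_j$ with $\Gamma_{x_j}^{-1}(E)=\{0\}$. If an initial condition supported on $1,\dots,j$ gives zero outputs, then $T\Gamma_{x_j}\zeta_j(0)\in Y$. Hence $\zeta_j(0)=0$, and the remaining components vanish by the inductive hypothesis. ∎

## 4 Observability of Dynamical Networks

The observability matrix of a nonlinear system may lose rank at particular states, so a lower bound can be expected only at most states.

Call a probability measure $\nu$ *admissible* if it has compact support in $U$ and gives zero mass to the zero set of every nonzero analytic function. The uniform measure on a ball is one example. An ergodic invariant measure of the node is another, provided that its support is compact and lies in no such zero set. Indeed, if a zero set had positive mass, a typical trajectory would spend a positive fraction of time in it. By analyticity the trajectory would never leave it, and that trajectory is dense in the support.

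The node states will be drawn independently from $\nu$. By Fubini's theorem, generic properties on $U^N$ then hold with probability one.

**Definition.** A family of networks obeys the *path law* if, for every admissible $\nu$ and every $\eta\in(0,1)$, there are constants $\kappa,C>0$, common to the whole family, such that

$$\kappa\,\|M\xi\|\le\|\mathcal O(x)\xi\|\le C\,\|M\xi\|\qquad\text{for all }\xi\in\mathbb R^{nN}. \tag{7}$$

The upper bound is required for all $x\in(\operatorname{supp}\nu)^N$, and the lower bound on a set of states of probability at least $1-\eta$.

### 4.1 Weak coupling

**Theorem 4.1.** *The following are equivalent.*

1. *The pair $[f,h]$ is observable and the pair $[f,\psi]$ is filter observable.*
2. *For every $N_0$ and $K\ge nN_0$ there is $\varepsilon_0>0$ such that the family of all networks (1) with at most $N_0$ nodes, any sensor set, and $|w_{ij}|,|\mu_{ik}|\le\varepsilon_0$ obeys the path law.*
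3. *For every $q\ge0$, some star with $q$ leaves pointing to a single measured hub is observable, where $\mu_{ik}=0$ at the nodes without incoming links.*

*Proof.* **1 ⇒ 2.** There are finitely many choices of $N$ and $S$, so fix them. For $0<\varepsilon\le1$, let $\mathcal P_\varepsilon$ be the closure of the set of triples $\omega=(W,\mu,V)$ with $|w_{ij}|,|\mu_{ik}|\le\varepsilon$, all $m_j>0$, and $V$ given by (4). By (6), these sets are compact, and they decrease as $\varepsilon\to0$.

A point of their intersection has the form $(0,0,V)$ and is a limit of such triples with $W\to0$. We claim that $V$ is a cascade. If $v_{ij}\ne0$ in the limit, then along the sequence

$$\frac{m_j}{m_i}=\frac{|w_{ij}|}{|v_{ij}|}\longrightarrow0 .$$

The product of these ratios around a cycle would be $1$, so there are no cycles. For a sensor $j$ the ratio is at least $1$, so no link leaves a sensor. Finally, (6) passes to the limit, so a link leaves every other node.

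Let $\mathcal Q$ be the set of triples $\omega$ for which $\mathcal A(x;\omega)$ has full column rank at some $x$. This set is open, and by Proposition 3.2 it contains $\bigcap_\varepsilon\mathcal P_\varepsilon$. By compactness, $\mathcal P_{\varepsilon_0}\subset\mathcal Q$ for some $\varepsilon_0>0$, which does not depend on $\nu$ or $\eta$.

By (5), it remains to bound the singular values of $\mathcal A$. The largest is bounded on the compact set $(\operatorname{supp}\nu)^N\times\mathcal P_{\varepsilon_0}$.

Suppose that no $\kappa$ works for the smallest. Then there are $\omega_l\in\mathcal P_{\varepsilon_0}$ with

$$\Pr\big[\sigma_{\min}(\mathcal A(x;\omega_l))<1/l\big]>\eta ,$$

and we may assume that $\omega_l\to\omega\in\mathcal P_{\varepsilon_0}$. The matrices converge uniformly on the support, so $\Pr[\sigma_{\min}(\mathcal A(x;\omega))\le t]\ge\eta$ for every $t>0$. Thus $\det(\mathcal A^{\mathsf T}\mathcal A)$ vanishes at $\omega$ with probability at least $\eta$. Since $\omega\in\mathcal Q$, it is a nonzero analytic function of $x$, a contradiction.

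**2 ⇒ 3.** Take all weights of the star equal to $\varepsilon_0$, and $\mu=0$.

**3 ⇒ 1.** The case $q=0$ says that $[f,h]$ is observable. Suppose that (2) holds for a polynomial $p$ of degree $d$. Consider any star as in statement 3, with hub $1$ and $d+1$ leaves, at any state.

Each leaf $j$ has a vector $\xi_j\neq0$ with $p(d/dt)\Gamma_{x_j}\xi_j=0$. The solutions of this equation form a space of dimension $d$. Hence

$$\sum_ja_jw_{1j}\Gamma_{x_j}\xi_j=0$$

for some numbers $a_j$, not all zero. Perturb each leaf by $a_j\xi_j$ and leave the hub unperturbed. The variational equation of the hub then has zero forcing and zero initial condition. This nonzero perturbation therefore lies in the null space of $\mathcal O$ for every $K$, and the star is unobservable. ∎

**Remark 4.1.** The upper bound in (7) used no hypothesis on the node. So condition 1 describes exactly the nodes that reach the best possible order of observability on every graph.

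**Remark 4.2.** Under condition 1, fix $(W,\mu)$ with all $m_j>0$. The minors of $\mathcal O$ for $(\varepsilon W,\varepsilon\mu)$ are polynomials in $\varepsilon$, so this network is observable for all but finitely many $\varepsilon$.

Exceptional values do occur. Take $n=1$, $f=\psi=e^x$, $g=1$ and $h=x$. The germ $\Gamma_x1=e^x/(1-te^x)^2$ has a pole, so (2) fails for every $p\neq 0$ and condition 1 holds. Yet three nodes coupled all-to-all with unit weights satisfy $\dot x_i=u$ and $\dot u=u^2$, where $u=\sum_je^{x_j}$. One sensor then gives rank two.

### 4.2 Coupling of any strength

For the usual polynomial oscillators, large amplitude plays the role of weak coupling.

**Theorem 4.2.** *Let $f$ be as in Sec. 2.3, and let the $e_k$ be polynomial with all terms of degree less than $\gamma$. Let the nodes be coupled through a regular variable $\psi$, with $g$ the corresponding unit vector, and measured through a regular variable $h$. Then, for every $N_0$, $K\ge nN_0$ and $\rho>0$, the family of all networks with at most $N_0$ nodes, any sensor set, and $|w_{ij}|,|\mu_{ik}|\le\rho$ obeys the path law.*

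*Proof.* Apply (3) at every node. The coupling terms have degree zero, so the weights become $\lambda^{-\gamma}w_{ij}$. The result is a network (1) with node $f_0$, whose mismatch fields are the finitely many monomial fields of degree less than $\gamma$. Their coefficients and the weights tend to zero as $\lambda\to\infty$, uniformly over the family.

By Lemma 2.3, $f_0$ satisfies condition 1 of Theorem 4.1. Fix $\lambda\ge1$ so large that all these coefficients and weights are at most the corresponding $\varepsilon_0$. The image of $\nu$ is admissible, so (7) holds in the new variables.

Returning to the original variables multiplies $\mathcal O$ on each side by an invertible diagonal matrix that depends only on $\lambda$, and diagonal matrices commute with $M$. It also changes each $m_j$ by a factor between $1$ and $\lambda^{\gamma N_0}$. Only the constants in (7) are affected. ∎

The diffusive term has degree zero and is therefore allowed. By Sec. 2.3, Theorem 4.2 covers all nine choices of coupled and measured variables for Lorenz nodes, the four choices among $x$ and $z$ for Rössler nodes, and the voltage variable of FitzHugh–Nagumo nodes. Theorem 4.1 covers all nine choices for Rössler nodes.

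### 4.3 Networks of any size

The constants above depend on $N_0$. For sparse networks this dependence can be removed at the cost of a small fraction of the singular values.

**Theorem 4.3.** *Assume condition 1 of Theorem 4.1. Fix integers $\Delta,R\ge1$, an admissible $\nu$, and $\eta\in(0,1)$. Put $N_0=1+\Delta+\dots+\Delta^R$ and fix $K\ge nN_0$. There are $\varepsilon_1,\kappa_1,C_1>0$, independent of $N$, with the following property.*

*Consider any network with in-degrees and out-degrees at most $\Delta$, and with $|w_{ij}|,|\mu_{ik}|\le\varepsilon$, where $0<\varepsilon\le\varepsilon_1$. Let $\varepsilon^R\le\theta\le1$ and $B=\{j:m_j\ge\theta\}$. Then:*

1. *At every state in the support, at most $n|B|$ singular values of $\mathcal O$ exceed $C_1\theta$.*
2. *The expected number of singular values that are at least $\kappa_1\theta$ is at least $(1-\eta)\,n|B|$.*
3. *If $B$ contains every node, then $\mathcal O$ has full column rank generically, and $\delta\ge(\kappa_1\theta/C_1)^2$ with positive probability.*

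*Proof.* Take $\varepsilon_1<1$ and $\varepsilon_1\le\varepsilon_0$, with $\varepsilon_0$ from Theorem 4.1. Decreasing $\eta$ if necessary, assume that $3\eta N_0^2\le1$.

The rows of $\mathcal A$ belonging to a sensor $i$ involve only nodes within $K-1$ links of $i$. By the degree bounds and (6), every row and every column of $\mathcal A$ has a bounded number of nonzero entries, each bounded independently of $N$. Thus $\|\mathcal A\|\le C_1$, and statement 1 follows from (5).

For each sensor $i$, let $G_i$ be the subnetwork induced by the nodes that have a path to $i$ with at most $R$ links. Give it the same $\mu$ and the single sensor $i$. It has at most $N_0$ nodes. Let $\mathcal O^i$ and $M^i$ be its matrices, padded with zero columns, and let $\mathcal O^{\rm loc}$ be the stack of the $\mathcal O^i$.

Expand $s_i^{(k)}$ in monomials in the weights. By induction on $k$, every link in a monomial lies on a path to $i$ made of links of that monomial. This is because a new factor $w_{lj}$ arises only by differentiating with respect to $x_l$, and $x_l$ is present only if $l=i$ or $l$ is the origin of a link already in the monomial. So a monomial containing a link outside $G_i$ has degree at least $R+1$. The other monomials are exactly those of $G_i$. Using sparsity again,

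$$\|\mathcal O-\mathcal O^{\rm loc}\|\le C'\varepsilon^{R+1}\le C'\varepsilon\,\theta, \tag{8}$$

with $C'$ independent of $N$.

Call a sensor $i$ *good* if $\|\mathcal O^i\xi\|\ge\kappa\|M^i\xi\|$ for all $\xi$, with $\kappa$ from Theorem 4.1. Each sensor is good with probability at least $1-\eta$.

For each $j\in B$, fix a strongest path and let $i(j)$ be its sensor. Since $\theta\ge\varepsilon^R$, this path has at most $R$ links and so lies in $G_{i(j)}$. Let $B'$ be the set of $j\in B$ for which $i(j)$ is good. For $\xi$ supported on $B'$,

$$\|\mathcal O^{\rm loc}\xi\|^2\ge\kappa^2\sum_{i\ \rm good}\|M^i\xi\|^2\ge\kappa^2\theta^2\|\xi\|^2 .$$

Take $\varepsilon_1\le\kappa/(2C')$ and $\kappa_1=\kappa/2$. By (8), $\|\mathcal O\xi\|\ge\kappa_1\theta\|\xi\|$ on a space of dimension $n|B'|$. Since $\mathbb E|B'|\ge(1-\eta)|B|$, statement 2 follows.

For statement 3 we use the local lemma (Erdős and Lovász, 1975; Alon and Spencer, 2016): if each of finitely many events has probability at most $\eta$ and is independent of the family of all but $d$ of the others, and if $e\eta(d+1)\le1$, then with positive probability none occurs.

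Whether $i$ is good depends only on the states in $G_i$, and each node belongs to at most $N_0$ of these subnetworks. Hence $d+1\le N_0^2$, and with positive probability all sensors are good. At such states $B'$ contains every node, so $\sigma_{nN}\ge\kappa_1\theta$, while $\sigma_1\le C_1$. Full rank at one state implies full rank generically. ∎

### 4.4 Ranking sensor sets

Sort the path strengths as $1=m_{(1)}\ge\dots\ge m_{(N)}$.

**Corollary 4.4.** *In the setting of Theorem 4.1(2) or Theorem 4.2, with probability at least $1-\eta$,*

$$\kappa\,m_{(k)}\le\sigma_l\le C\,m_{(k)}\qquad\text{for }1\le k\le N,\quad(k-1)n<l\le kn .$$

*If the measurement includes a state variable, then the mean coefficient $\bar\delta=\mathbb E\,\delta$ satisfies*

$$(1-\eta)\,(\kappa/C)^2\,m_{(N)}^2\le\bar\delta\le C^2\,m_{(N)}^2 .$$

*Proof.* The first statement follows from (7) and the Courant–Fischer theorem. It gives the lower bound on $\bar\delta$. For the upper bound, $\sigma_{nN}\le Cm_{(N)}$ and $\sigma_1\ge1$ throughout the support. ∎

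Give each link the length $\max(0,-\ln|w_{ij}|)$. Then $-\ln m_j$ is the distance from $j$ to $S$, and one run of Dijkstra's algorithm gives the order of magnitude of every singular value. Up to a constant factor, $\bar\delta$ is maximized by the sensor sets that minimize the largest distance. Likewise, $\det(\mathcal O^{\mathsf T}\mathcal O)$ is maximized, at most states, by those that minimize the sum of the distances. For one sensor these are the centre and the median of the graph.

**Example 4.1.** Aguirre et al. (2018) studied the chain $1\leftrightarrow2\leftrightarrow3$, whose adjacency matrix is unobservable from the middle node. Place Rössler systems at the nodes, coupled and measured through $z$, their worst variable. For weights of modulus at most one, Theorem 4.2 gives

$$\bar\delta\asymp\min(w_{21}^2,w_{23}^2)\ \text{ from node }2,\qquad \bar\delta\asymp w_{32}^2w_{21}^2\ \text{ from node }3 .$$

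For small equal weights the middle node is thus the *best* sensor, although the chain is symmetric about it. △

**Remark 4.3.** Linear nodes behave very differently. Take $f$, $\psi$ and $h\neq0$ linear, $g$ constant, $\mu=0$, weights $\varepsilon W$ and one sensor $i$. Choose $v\ne0$ with $(W^kv)_i=0$ for $k=0,\dots,N-2$. In $\mathcal O(v\otimes\xi)$, the coefficient of $\varepsilon^k$ contains the factor $(W^kv)_i$. Hence $\delta=O(\varepsilon^{2(N-1)})$ on every graph. Under condition 1 of Theorem 4.1, the exponent $N-1$ is replaced by the largest number of links needed to reach the sensor. For a star this number is $1$.

## 5 Conclusions

For nodes coupled through one scalar signal, each ingredient of network observability has a definite role. The measured variable must make the node observable. The coupling variable must do so after every linear filter. When both conditions hold, the topology and the weights set the order of every singular value through the strongest paths, and neither variable needs to be the best one. When either condition fails, some star is unobservable whatever its weights. Table 1 summarizes the results.

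**Table 1.** Summary of the results.

| Node dynamics | Coupling | Size | Result |
|---|---|---|---|
| Condition 1 holds | Weak | Any fixed bound | Path law (Theorem 4.1) |
| Condition 1 fails | Any | A suitable star | Unobservable (Theorem 4.1) |
| Polynomial, regular variables | Any fixed bound | Any fixed bound | Path law (Theorem 4.2) |
| Condition 1 holds | Weak, bounded degree | Arbitrary | Size-independent count of singular values (Theorem 4.3) |

These results concern local observability at most states, and they do not remove the singular set. The constants are obtained by compactness and are not explicit. The node states are sampled independently, which does not describe a synchronized network. Coupling through several variables at once remains to be treated.
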